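\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand{\dual}[2]{\left\langle #1, #2\right\rangle}

\begin{document}

\title{\bf A direct proof of the Smoluchowski--Kramers approximation for the stochastic variational wave equation}
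\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guelmame and Vovelle on the small-mass limit of the damped variational wave equation with additive noise. A lower bound on the frictional energy and a stability estimate in $H^{-1}$ show that the solutions form a Cauchy sequence in probability, and also yield existence and uniqueness for the limit equation.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is concerned with the limit $\mu\to0$ in the equation
\begin{equation}\label{VWE}
\mu\,\ud u^\mu_t-c(u^\mu)\left(c(u^\mu)u^\mu_x\right)_x\ud t+\gamma(u^\mu)u^\mu_t\,\ud t=f(u^\mu)\,\ud t+\Phi\,\ud W,\qquad (t,x)\in(0,T)\times\T.
\end{equation}
Here $\T=\R/\Z$, the speed $c$ and the friction $\gamma$ are positive functions of the state, $f$ is Lipschitz continuous, and $\Phi W=\sum_k\sigma_k\beta_k$ is a Wiener process with local variance $q=\sum_k\sigma_k^2$. Our aim is to prove the main theorem of Guelmame and Vovelle \cite[Theorem~2.6]{GV} by a direct argument.

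Without friction and forcing, \eqref{VWE} is the variational wave equation, a model for nematic liquid crystals \cite{Saxton}. Its smooth solutions can break down in finite time \cite{GHZ}. Global weak solutions exist in a conservative class \cite{BZ} and in a dissipative class \cite{ZZ}. Dissipative martingale solutions were constructed in \cite{GV0} in the presence of additive noise, and in \cite{GV} for the full equation \eqref{VWE}.

The small-mass limit is called the Smoluchowski--Kramers approximation. For ordinary differential equations with variable friction, see \cite{HMVW,BW}. For wave equations with constant speed, the case of constant friction is treated in \cite{CF,Salins}, and rates of convergence are studied in \cite{BL}. Cerrai and Xi \cite{CX} allowed the friction to depend on the state. Later works deal with systems \cite{CD}, stationary solutions \cite{CXie} and L\'evy noise \cite{LJW}. For a variable speed, it is proved in \cite{GV} that $u^\mu$ converges in probability to the solution of
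\begin{equation}\label{limu}
\ud u-\tfrac{c(u)}{\gamma(u)}\left(c(u)u_x\right)_x\ud t=\left(\tfrac{f(u)}{\gamma(u)}-\tfrac{\gamma'(u)}{2\gamma(u)^3}\,q\right)\ud t+\tfrac1{\gamma(u)}\Phi\,\ud W.
\end{equation}
As in that paper, we introduce
\begin{equation*}
\uG(r)\eqdef\int_0^r\tfrac{\gamma(s)}{c(s)}\,\ud s,\qquad \CC(r)\eqdef\int_0^r c(s)\,\ud s,\qquad F(x,r)\eqdef\tfrac{f(r)}{c(r)}-\tfrac{c'(r)}{2\gamma(r)c(r)^2}\,q(x),
\end{equation*}
so that \eqref{limu} takes the divergence form
\begin{equation}\label{limtheta}
\ud\uG(u)=\left(\CC(u)_{xx}+F(x,u)\right)\ud t+\tfrac1{c(u)}\Phi\,\ud W.
\end{equation}
If \eqref{VWE} is divided by $c(u^\mu)$, the result is \eqref{limtheta} with two errors. One is the differential of the small quantity $\mu u^\mu_t/c(u^\mu)$. The other is a multiple of
\begin{equation}\label{imbalance}
2\mu\gamma(u^\mu)(u^\mu_t)^2-q.
\end{equation}
The difficulty is that the dissipation of energy controls \eqref{imbalance} from above only.

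The only earlier proof known to us is the one in \cite[Section~5]{GV}. It establishes the tightness of an enlarged set of unknowns, takes Skorokhod representations of pairs of subsequences, and passes to the limit in two forms of the equation. These are compared in order to eliminate a defect measure, using $c'\geqslant0$. Uniqueness for \eqref{limtheta} is obtained by reference to the arguments of \cite{HZ,CX}, and the Gy\"ongy--Krylov lemma \cite{GK} gives the convergence in probability. We replace all these steps by two estimates on the original probability space.
\begin{itemize}
\item It\^o's formula for the square of the smoothed momentum bounds \eqref{imbalance} from \emph{below}, against any non-negative weight $a(x,u^\mu)$. The weights $a$ and $1-a$ add up to $1$, so an upper bound on the total integral of \eqref{imbalance} makes all the weighted integrals tend to zero. Since the weight may depend on $u^\mu$ from the start, no compactness is needed to handle products.
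\item Any two approximate solutions of \eqref{limtheta} are close, by an estimate in $H^{-1}(\T)$. The multiplicative noise causes no trouble, because in dimension one $H^1$ functions are multipliers of $H^{-1}$. This one estimate gives the Cauchy property of $(u^\mu)$ and the uniqueness of the limit.
\end{itemize}
The only stochastic tools are the finite-dimensional It\^o formula and basic facts on martingales. The sign of $c'$ plays no role.

Several ideas are borrowed. The unknown $\uG(u)$, the division by $c(u^\mu)$, and the plan of matching the energy inequality with an opposite inequality come from \cite{GV}. Quadratic functions of the momentum are a standard way to compute noise-induced drifts: see the Lyapunov equation in \cite{HMVW} and the second corrector in \cite{CD}. In those works the velocity is regular enough for this to produce an identity, whereas we keep only an inequality. The $H^{-1}$ method for nonlinear diffusions goes back to Brezis \cite{Brezis}, and it is applied to the small-mass limit with constant speed in \cite{CXie}. The random exponential weight in Section~\ref{sec:stab} is a device of Schmalfuss \cite{Schmalfuss}, also used in \cite{LR}.

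The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:friction} identifies the limit of the frictional energy. Section~\ref{sec:limit} contains the stability estimate and the proof of the theorem. The equivalence of \eqref{limu} and \eqref{limtheta} is checked in Appendix~\ref{app:Ito}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equations and the main result}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The stochastic wave equation}

Fix $T>0$, $u_0\in H^1(\T)$ and $v_0\in L^2(\T)$, and set $Q\eqdef(0,T)\times\T$. Let $(\beta_k)_{k\geqslant1}$ be independent Brownian motions on a complete stochastic basis $(\Omega,\mathcal F,\Pro,(\mathcal F_t))$. We assume that
\begin{equation}\label{noise}
\sum_{k}\|\sigma_k\|_{W^{1,\infty}(\T)}^2<\infty,
\end{equation}
and that $c,\gamma,f$ are smooth functions with
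\begin{equation}\label{coeff}
0<c_1\leqslant c\leqslant c_2,\qquad 0<\gamma_1\leqslant\gamma\leqslant\gamma_2,\qquad \sup_{\R}\left(|c'|+|c''|+|\gamma'|+|f'|\right)<\infty.
\end{equation}
In particular $\uG$ and $\CC$ are increasing bi-Lipschitz maps.

The norm of $L^2(\T)$ is written $\|\cdot\|$. The bracket $\dual{\cdot}{\cdot}$ is its scalar product, extended to the usual dualities. For $u\in H^1(\T)$, we define $A(u)=c(u)(c(u)u_x)_x+f(u)\in H^{-1}(\T)$ by
\begin{equation*}
\dual{A(u)}{\varphi}\eqdef-\dual{c(u)u_x}{(c(u)\varphi)_x}+\dual{f(u)}{\varphi},\qquad\varphi\in H^1(\T).
\end{equation*}
Since $H^1(\T)\hookrightarrow L^\infty(\T)$, we have
\begin{equation}\label{Aprop}
\|A(u)\|_{H^{-1}}\leqslant C\left(1+\|u\|_{H^1}^2\right),\qquad \dual{A(u)}{\tfrac{\varphi}{c(u)}}=\dual{\CC(u)_{xx}+\tfrac{f(u)}{c(u)}}{\varphi}.
\end{equation}
The energy of $u^\mu$ is $\mathcal E^\mu\eqdef2\mu\|u^\mu_t\|^2+2\|c(u^\mu)u^\mu_x\|^2$.

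\begin{remark}[Notations]
Subscripts $t$ and $x$ stand for derivatives. Adapted processes are always taken in a progressively measurable version. The constants $C$ may depend on the data, on the bound in \eqref{bounds} below, and on the test function or weight at hand, but not on $\mu$. They depend on the smoothing parameter $n$ only when written $C_n$.
\end{remark}

\subsection{The small-mass limit}

Let $\mathcal X$ be the space of adapted processes in $L^2(\Omega\times(0,T);H^1(\T))$.

\begin{definition}[Weak solution of the limit equation]\label{def:sol}
An adapted $L^2(\T)$-valued process $u$ is a weak solution of \eqref{limu} on $[0,T]$, with initial datum $u_0$, if $u\in\mathcal X$ and if, for every $\varphi\in C^\infty(\T)$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{weaklim}
\dual{u(t)-u_0}{\varphi}=\int_0^t\left(\dual{A(u)}{\tfrac{\varphi}{\gamma(u)}}-\dual{\tfrac{\gamma'(u)q}{2\gamma(u)^3}}{\varphi}\right)\ud s+\sum_k\int_0^t\dual{\tfrac{\sigma_k}{\gamma(u)}}{\varphi}\ud\beta_k.
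\end{equation}
\end{definition}

This is \cite[Definition~2.5]{GV} on $[0,T]$. The sign of the zeroth-order terms is misprinted there, and we use the sign given by \eqref{limu}.

Let $\Lambda$ be the set of terms of a positive sequence decreasing to $0$. All limits $\mu\to0$ are taken along $\Lambda$.

\begin{thm}[Smoluchowski--Kramers approximation]\label{thm:SK}
Assume \eqref{noise} and \eqref{coeff}. For $\mu\in\Lambda$, let $u^\mu$ be an adapted $H^1(\T)$-valued process whose time derivative $u^\mu_t$ takes values in $L^2(\T)$. Suppose that
\begin{itemize}
\item almost surely, $u^\mu(0)=u_0$ and, for all $\varphi\in C^1(\T)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\mu\dual{u^\mu_t(t)-v_0}{\varphi}=\int_0^t\dual{A(u^\mu)-\gamma(u^\mu)u^\mu_t}{\varphi}\ud s+\sum_k\dual{\sigma_k}{\varphi}\beta_k(t);
\end{equation}
\item the following uniform bound holds:
\begin{equation}\label{bounds}
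\sup_{\mu\in\Lambda}\E\left[\sup_{t\in[0,T]}\left(\sqrt\mu\,\mathcal E^\mu+\|u^\mu\|^2\right)+\int_0^T\left(\|u^\mu_x\|^2+\mu^2\|u^\mu_t\|^4\right)\ud t\right]<\infty;
\end{equation}
\item for every non-negative $\psi\in C^2_c(0,T)$,
\begin{equation}\label{upper}
\lim_{\mu\to0}\E\left(\int_0^T\psi(t)\int_\T\left(2\mu\gamma(u^\mu)(u^\mu_t)^2-q\right)\ud x\,\ud t\right)^+=0.
\end{equation}
\end{itemize}
Then \eqref{limu} has a weak solution $u$ on $[0,T]$ with initial datum $u_0$, and it is unique up to modification. For all $\eta>0$, $p\in[1,\infty)$ and $\delta\in(0,1)$,
\begin{equation}\label{CV}
\lim_{\mu\to0}\Pro\left(\|u^\mu-u\|_{L^2(0,T;H^\delta(\T))}+\|u^\mu-u\|_{L^p(0,T;L^2(\T))}>\eta\right)=0.
\end{equation}
\end{thm}

\begin{remark}[Comparison with \cite{GV}]
Theorem~\ref{thm:SK} contains \cite[Theorem~2.6]{GV}. The three properties of $u^\mu$ are hypotheses of that theorem as well, with all moments required in \eqref{bounds} and with test functions $\psi(t,x)$ in \eqref{upper}. It also assumes $c'\geqslant0$, $\inf_\T c'(u_0)>0$ and a condition on $c'$ at $-\infty$, which we do not need. The construction of solutions with these three properties is a separate result, \cite[Theorem~2.3]{GV}, which is neither used nor reproved here. If the hypotheses hold for every $T$, then by uniqueness the limits define one global solution.
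\end{remark}

\subsection{Notations and elementary facts}

We set
\begin{equation*}
v^\mu\eqdef\sqrt\mu\,u^\mu_t,\qquad V^\mu\eqdef\mu u^\mu_t,\qquad \mathcal K^\mu\eqdef\int_0^T\left(1+\|u^\mu\|_{H^1}^2+\|v^\mu\|^4\right)\ud t.
\end{equation*}
Since $\|V^\mu\|^2\leqslant\mu\,\mathcal E^\mu$, the bound \eqref{bounds} gives
\begin{equation}\label{small}
\E\sup_{t\in[0,T]}\|V^\mu\|^2\leqslant C\sqrt\mu,\qquad\E\,\mathcal K^\mu\leqslant C.
\end{equation}
For fixed $\mu$, it also shows that $u^\mu\in L^\infty(0,T;H^1)$ and $u^\mu_t\in L^\infty(0,T;L^2)$ almost surely. By \eqref{weak}, $V^\mu$ is adapted and weakly continuous in $L^2(\T)$.

Let $J_n$ be the convolution with the Fej\'er kernel $j_n$, which is an even, non-negative trigonometric polynomial of integral one. The operators $J_n$ are symmetric and of finite rank. They are contractions of $L^1$, $L^2$, $H^1$ and $L^\infty$, and converge strongly to the identity in the first three spaces. From $|\phi(x)-\phi(y)|\leqslant|x-y|^{1/2}\|\phi_x\|$ we get
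\begin{equation}\label{fejer}
\|J_n\phi-\phi\|_{L^\infty}\leqslant\omega_n\|\phi_x\|,\qquad\omega_n\eqdef\int_{-1/2}^{1/2}|x|^{1/2}j_n(x)\,\ud x\longrightarrow0.
\end{equation}
By \eqref{weak}, $V^\mu_n\eqdef J_nV^\mu$ is a finite-dimensional It\^o process, with
\begin{equation}\label{Vn}
\ud V^\mu_n=J_n\left(A(u^\mu)-\gamma(u^\mu)u^\mu_t\right)\ud t+\sum_kJ_n\sigma_k\,\ud\beta_k.
\end{equation}

Finally, recall that continuous local martingales starting from $0$ tend to $0$ in probability, uniformly on $[0,T]$, as soon as their quadratic variations at time $T$ tend to $0$ in probability.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The frictional energy}\label{sec:friction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We call \emph{weight} a function $a\in C^1(\T\times\R)$ which is bounded together with its first derivatives. For a weight $a=a(x,r)$ and $0\leqslant s\leqslant t\leqslant T$, let
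\begin{equation*}
D^\mu_a(s,t)\eqdef\int_s^t\int_\T a(x,u^\mu)\left(2\gamma(u^\mu)(v^\mu)^2-q\right)\ud x\,\ud t'.
\end{equation*}
We first bound $D^\mu_a$ from below. This does not use \eqref{upper}.

\begin{proposition}[Lower bound]\label{prop:lower}
If $a$ is a non-negative weight, then the negative part of $D^\mu_a$ satisfies
\begin{equation*}
\sup_{0\leqslant s\leqslant t\leqslant T}\left(D^\mu_a(s,t)\right)^-\longrightarrow0\quad\text{in probability as }\mu\to0.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We omit the index $\mu$, and write $a$ and $\gamma$ for $a(x,u)$ and $\gamma(u)$. Let $q_n\eqdef\sum_k(J_n\sigma_k)^2$.\medskip

\textbf{Step 1.} The quantity $\dual{a}{V_n^2}$ is a quadratic form in finitely many Fourier coefficients of $V$. The coefficients of this form are adapted and absolutely continuous in time. We apply It\^o's formula with \eqref{Vn}, and note that $V_n\,J_n(\gamma u_t)=J_nv\,J_n(\gamma v)$. This gives
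\begin{equation}\label{balance}
\int_s^t\dual{a}{2J_nv\,J_n(\gamma v)-q_n}\ud t'=Z_n(t)-Z_n(s),
\end{equation}
where
\begin{align*}
Z_n(t)\eqdef{}&-\dual{a}{V_n^2}(t)+\int_0^t\left(\dual{(\partial_ra)u_t}{V_n^2}+2\dual{aV_n}{J_nA(u)}\right)\ud t'\\
&+2\sum_k\int_0^t\dual{aV_n}{J_n\sigma_k}\ud\beta_k.
\end{align*}
We have
\begin{equation*}
|u_t|V_n^2=|v|\,|J_nv|\,|V_n|,\qquad\|V_n\|_{L^\infty}\leqslant C_n\|V\|,\qquad\|J_nA(u)\|\leqslant C_n\left(1+\|u\|_{H^1}^2\right).
\end{equation*}
Hence the first line in the definition of $Z_n$ is bounded by $C_n(\sup_t\|V\|^2+\mathcal K\sup_t\|V\|)$. The martingale in the second line has quadratic variation at most $C\sup_t\|V\|^2$. By \eqref{small}, for each fixed $n$,
\begin{equation}\label{Zsmall}
\sup_{t\in[0,T]}|Z_n(t)|\longrightarrow0\quad\text{in probability as }\mu\to0.
\end{equation}

\textbf{Step 2.} Multiply the inequality $2v(y)v(z)\leqslant v(y)^2+v(z)^2$ by $\gamma(u(z))j_n(x-y)j_n(x-z)\geqslant0$, and integrate in $y$ and $z$. The result is
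\begin{equation*}
2J_nv\,J_n(\gamma v)\leqslant J_n\gamma\,J_n(v^2)+J_n(\gamma v^2).
\end{equation*}
As $a\geqslant0$ and $J_n$ is symmetric, it follows that
\begin{equation*}
\dual{a}{2J_nv\,J_n(\gamma v)}\leqslant\dual{J_n(aJ_n\gamma)+\gamma J_na}{v^2}.
\end{equation*}
Now
\begin{equation*}
J_n(aJ_n\gamma)+\gamma J_na-2a\gamma=J_n\left(a(J_n\gamma-\gamma)\right)+\left(J_n(a\gamma)-a\gamma\right)+\gamma(J_na-a),
\end{equation*}
and by \eqref{fejer} each term on the right is bounded in $L^\infty(\T)$ by $C\omega_n(1+\|u_x\|)$. By \eqref{fejer} and \eqref{noise}, we also have $\|q_n-q\|_{L^\infty}\leqslant C\omega_n$. Inserting these bounds in \eqref{balance}, and using $\|u_x\|\,\|v\|^2\leqslant\|u_x\|^2+\|v\|^4$, we find
\begin{equation*}
D_a(s,t)\geqslant-2\sup_{[0,T]}|Z_n|-C\omega_n\mathcal K\qquad\text{for all }s\leqslant t.
\end{equation*}
By \eqref{Zsmall}, \eqref{small} and Markov's inequality, for any $\eta>0$,
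\begin{equation*}
\limsup_{\mu\to0}\Pro\Big(\sup_{s\leqslant t}\left(D_a(s,t)\right)^->\eta\Big)\leqslant C\omega_n/\eta.
\end{equation*}
It remains to let $n\to\infty$.
\end{proof}

\begin{proposition}[Limit of the frictional energy]\label{prop:friction}
For every weight $a$,
\begin{equation*}
\sup_{t\in[0,T]}|D^\mu_a(0,t)|\longrightarrow0\quad\text{in probability as }\mu\to0.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:friction}]
Let $\psi\in C^2_c(0,T)$ with $0\leqslant\psi\leqslant1$. Since $q\geqslant0$, the Cauchy--Schwarz inequality gives
\begin{equation*}
D^\mu_1(0,T)\leqslant\int_0^T\psi\int_\T\left(2\gamma(u^\mu)(v^\mu)^2-q\right)\ud x\,\ud t+2\gamma_2\|1-\psi\|_{L^2(0,T)}\sqrt{\mathcal K^\mu}.
\end{equation*}
The norm of $1-\psi$ can be made arbitrarily small, so \eqref{upper} and \eqref{small} imply $\E\,(D^\mu_1(0,T))^+\to0$.

By linearity, we may assume that $0\leqslant a\leqslant1$. Proposition~\ref{prop:lower} then controls the negative part of $D^\mu_a(0,t)$. For the positive part, we write
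\begin{equation*}
D^\mu_a(0,t)=D^\mu_1(0,T)-D^\mu_1(t,T)-D^\mu_{1-a}(0,t),
\end{equation*}
and apply Proposition~\ref{prop:lower} to the weights $1$ and $1-a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The small-mass limit: consistency and stability}\label{sec:limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $F(u)$ for $F(\cdot,u)$. To any $u\in\mathcal X$ we associate the continuous adapted $H^{-1}(\T)$-valued process
\begin{equation*}
Y[u](t)\eqdef\uG(u_0)+\int_0^t\left(\CC(u)_{xx}+F(u)\right)\ud s+\sum_k\int_0^t\tfrac{\sigma_k}{c(u)}\,\ud\beta_k,
\end{equation*}
and the residual $R[u]\eqdef\uG(u)-Y[u]$. Thus \eqref{limtheta} reads $R[u]=0$. We say that a sequence $(u^i)$ is an \emph{approximate solution} if it is bounded in $\mathcal X$ and if, for every $\varphi\in C^\infty(\T)$,
\begin{equation*}
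\int_0^T\dual{R[u^i]}{\varphi}^2\ud t\longrightarrow0\quad\text{in probability as }i\to\infty.
\end{equation*}

\subsection{Consistency}

\begin{proposition}[Vanishing of the residual]\label{prop:consistency}
The sequence $(u^\mu)_{\mu\in\Lambda}$ is an approximate solution.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
The bound in $\mathcal X$ is part of \eqref{small}. Fix $\mu$, omit it from the notation, and set $\phi\eqdef\varphi/c(u)$. Almost surely, $\phi\in L^\infty(0,T;H^1)$ and $\phi_t\in L^\infty(0,T;L^2)$. By \eqref{Vn} and the product rule,
\begin{equation*}
\Big[\dual{V_n}{\phi}\Big]_0^t=\int_0^t\left(\dual{A(u)-\gamma(u)u_t}{J_n\phi}+\dual{V_n}{\phi_t}\right)\ud s+\sum_k\int_0^t\dual{J_n\sigma_k}{\phi}\ud\beta_k.
\end{equation*}
Let $n\to\infty$. By dominated convergence, applied to the time integral and to the quadratic variation, the same identity holds without $J_n$. We evaluate its terms with \eqref{Aprop} and
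\begin{equation*}
\dual{\gamma(u)u_t}{\phi}=\tfrac{\ud}{\ud t}\dual{\uG(u)}{\varphi},\qquad\dual{V}{\phi_t}=-\dual{\tfrac{c'(u)}{c(u)^2}v^2}{\varphi}.
\end{equation*}
This gives
\begin{equation*}
\dual{R[u](t)}{\varphi}=-\Big[\dual{V}{\phi}\Big]_0^t-D_a(0,t),\qquad a(x,r)\eqdef\tfrac{c'(r)}{2\gamma(r)c(r)^2}\,\varphi(x).
\end{equation*}
Both sides are continuous in $t$, and $a$ is a weight by \eqref{coeff}. By \eqref{small} and Proposition~\ref{prop:friction}, the right-hand side tends to $0$ in probability as $\mu\to0$, uniformly in $t$.
\end{proof}

\subsection{Stability}\label{sec:stab}

\begin{proposition}[Stability]\label{prop:stability}
If $(u^i)$ and $(\tilde u^i)$ are approximate solutions, then $\|u^i-\tilde u^i\|_{L^2(Q)}\to0$ in probability.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
We omit the index $i$; the constants do not depend on it. Let $P_n$ be the orthogonal projection on the trigonometric polynomials of degree at most $n$. Set
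\begin{gather*}
w\eqdef\uG(u)-\uG(\tilde u),\qquad y\eqdef P_n\left(Y[u]-Y[\tilde u]\right),\qquad h\eqdef1+\|u\|_{H^1}^2+\|\tilde u\|_{H^1}^2,\\
e\eqdef w-y=(I-P_n)w+P_n\left(R[u]-R[\tilde u]\right).
\end{gather*}
We have $\E\int_0^Th\,\ud t\leqslant C$ and $\|(I-P_n)w\|^2\leqslant Cn^{-2}h$. For fixed $n$, the term $P_n(R[u]-R[\tilde u])$ tends to $0$ in $L^2(Q)$ in probability. Therefore, for every $\eps>0$,
\begin{equation}\label{esmall}
\limsup_{i\to\infty}\Pro\left(\|e\|_{L^2(Q)}^2\geqslant\eps\right)\leqslant\frac{C}{n^2\eps}.
\end{equation}

\textbf{Step 1.} We estimate the differences of the coefficients. Let $b\eqdef\CC(u)-\CC(\tilde u)$ and $\nu\eqdef c_1^2/\gamma_2$. By \eqref{coeff},
\begin{equation}\label{diff}
bw\geqslant\nu w^2,\qquad|b|\leqslant C|w|,\qquad|F(u)-F(\tilde u)|\leqslant C(1+|u|)|w|\leqslant C\sqrt h\,|w|.
\end{equation}
The function $g\eqdef(1/c)\circ\uG^{-1}$ has bounded first and second derivatives. Hence
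\begin{equation*}
\tfrac1{c(u)}-\tfrac1{c(\tilde u)}=mw,\qquad m\eqdef\int_0^1g'\left(\uG(\tilde u)+\lambda w\right)\ud\lambda,\qquad\|m\|_{L^\infty}\leqslant C,\qquad\|m\|_{H^1}\leqslant C\sqrt h.
\end{equation*}
Since $H^1(\T)$ is an algebra, duality gives $\|\zeta y\|_{H^{-1}}\leqslant C\|\zeta\|_{H^1}\|y\|_{H^{-1}}$ for $\zeta\in H^1(\T)$. We split $w=y+e$, apply this with $\zeta=\sigma_km$, and use \eqref{noise} to obtain
\begin{equation}\label{noisediff}
\sum_k\|\sigma_kmw\|_{H^{-1}}^2\leqslant2\sum_k\left(\|\sigma_kmy\|_{H^{-1}}^2+\|\sigma_kme\|^2\right)\leqslant C\left(h\|y\|_{H^{-1}}^2+\|e\|^2\right).
\end{equation}

\textbf{Step 2.} Let $B\eqdef(I-\partial_x^2)^{-1}$, so that $\|y\|_{H^{-1}}^2=\dual{By}{y}$ and $B\partial_x^2=B-I$. The process $y$ is finite-dimensional, and $y(0)=0$. By It\^o's formula,
\begin{equation*}
\ud\|y\|_{H^{-1}}^2=\Big(-2\dual{y}{b}+2\dual{By}{b+F(u)-F(\tilde u)}+\sum_k\|P_n(\sigma_kmw)\|_{H^{-1}}^2\Big)\ud t+\ud M,
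\end{equation*}
where $M$ is a continuous local martingale. By \eqref{diff}, the first two terms in the drift are bounded above by
\begin{equation*}
-2\nu\|w\|^2+C\|e\|\,\|w\|+C\sqrt h\,\|y\|_{H^{-1}}\|w\|.
\end{equation*}
The third term is bounded by \eqref{noisediff}. Young's inequality then yields
\begin{equation}\label{gronwall}
\ud\|y\|_{H^{-1}}^2+\nu\|w\|^2\,\ud t\leqslant C_0\left(h\|y\|_{H^{-1}}^2+\|e\|^2\right)\ud t+\ud M,
\end{equation}
with $C_0$ independent of $i$ and $n$.\medskip

\textbf{Step 3.} Define
\begin{equation*}
\varrho(t)\eqdef\exp\Big(-C_0\int_0^th\,\ud s\Big),\qquad\tau\eqdef T\wedge\inf\Big\{t:\int_0^t\|e\|^2\,\ud s\geqslant\eps\Big\}.
\end{equation*}
Applying the product rule to $\varrho\|y\|_{H^{-1}}^2$, we deduce from \eqref{gronwall} that
\begin{equation*}
\nu\int_0^{t\wedge\tau}\varrho\|w\|^2\,\ud s\leqslant C_0\eps+\int_0^{t\wedge\tau}\varrho\,\ud M.
\end{equation*}
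The right-hand side is a non-negative local martingale, hence a supermartingale. It follows that $\nu\,\E\int_0^\tau\varrho\|w\|^2\,\ud s\leqslant C_0\eps$.

Let $L,\eta>0$. On the event where $\int_0^Th\,\ud t\leqslant L$ and $\|e\|_{L^2(Q)}^2<\eps$, we have $\tau=T$ and $\varrho\geqslant\exp(-C_0L)$. Markov's inequality and \eqref{esmall} therefore give
\begin{equation*}
\limsup_{i\to\infty}\Pro\left(\|w\|_{L^2(Q)}^2>\eta\right)\leqslant\frac CL+\frac C{n^2\eps}+\frac{C_0\eps\exp(C_0L)}{\nu\eta}.
\end{equation*}
Let $n\to\infty$, then $\eps\to0$, then $L\to\infty$. The result follows, since $|u-\tilde u|\leqslant C|w|$.
\end{proof}

\subsection{The convergence result}

The next lemma is a change of unknown. It is proved in Appendix~\ref{app:Ito}.

\begin{lem}[Divergence form]\label{lem:equiv}
An adapted $L^2(\T)$-valued process $u\in\mathcal X$ is a weak solution of \eqref{limu} with initial datum $u_0$ if and only if, for every $t\in[0,T]$, $R[u](t)=0$ almost surely.
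\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:SK}]
\textbf{Step 1. Convergence.} By Propositions~\ref{prop:consistency} and~\ref{prop:stability}, the difference of any two subsequences of $(u^\mu)$ tends to $0$ in $L^2(Q)$ in probability. So $(u^\mu)$ is a Cauchy sequence for this convergence, and it has a limit $u$. A subsequence converges in $L^2(\T)$ for almost every $(\omega,t)$, so we may take $u$ progressively measurable. By \eqref{bounds}, the lower semicontinuity of the norms and Fatou's lemma,
\begin{equation}\label{ubound}
\E\left[\|u\|_{L^\infty(0,T;L^2)}^2+\|u\|_{L^2(0,T;H^1)}^2\right]<\infty.
\end{equation}
Now \eqref{CV} follows from \eqref{bounds}, \eqref{ubound} and the interpolation inequalities
\begin{equation*}
\|z\|_{L^2(0,T;H^\delta)}\leqslant C\|z\|_{L^2(Q)}^{1-\delta}\|z\|_{L^2(0,T;H^1)}^\delta,\qquad\|z\|_{L^p(0,T;L^2)}\leqslant\|z\|_{L^2(Q)}^{2/p}\|z\|_{L^\infty(0,T;L^2)}^{1-2/p},
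\end{equation*}
applied to $z=u^\mu-u$. The second one holds for $p\geqslant2$, which is the only case to consider.\medskip

\textbf{Step 2. Existence.} Let $\varphi\in C^\infty(\T)$. In $\dual{Y[u^\mu]-Y[u]}{\varphi}$, we move the two derivatives onto $\varphi$. The drift part is then bounded by $C(1+\|u\|_{L^2(Q)})\|u^\mu-u\|_{L^2(Q)}$, and the martingale part has quadratic variation at most $C\|u^\mu-u\|_{L^2(Q)}^2$. Hence $\dual{R[u^\mu]}{\varphi}\to\dual{R[u]}{\varphi}$ in $L^2(0,T)$ in probability. By Proposition~\ref{prop:consistency}, applied to the Fourier modes, $\uG(u)=Y[u]$ for almost every $(\omega,t)$.

Almost every path of $Y[u]$ is continuous in $H^{-1}$ and, by \eqref{ubound}, essentially bounded in $L^2$. It therefore lies in $L^2$ at every time. We replace $u$ by $\uG^{-1}(Y[u])$, which changes it only on a negligible set of $(\omega,t)$. Then $u$ is adapted and $L^2(\T)$-valued, and $R[u]$ vanishes at all times. By Lemma~\ref{lem:equiv}, $u$ is a weak solution.\medskip

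\textbf{Step 3. Uniqueness.} Let $u$ and $\tilde u$ be weak solutions. By Lemma~\ref{lem:equiv}, the constant sequences $(u)$ and $(\tilde u)$ are approximate solutions, so $u=\tilde u$ almost everywhere by Proposition~\ref{prop:stability}. Consequently, for every $t$, we have $\uG(u(t))=Y[u](t)=Y[\tilde u](t)=\uG(\tilde u(t))$ almost surely.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It\^o formula}\label{app:Ito}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Formulas of the following kind are proved by smoothing in \cite[Appendix]{DHV} and \cite[Appendix~B]{GV}. We give the argument because the drift in \eqref{weaklim} contains $u_x^2$, which is only integrable.

\begin{proposition}\label{prop:Ito}
Let $z\in\mathcal X$ be an adapted $L^2(\T)$-valued process and let $z_0\in L^2(\T)$. Let $G_1,G_0,\xi_k$ be adapted processes with $G_1\in L^2(Q)$, $G_0\in L^1(Q)$ and $(\xi_k)_k\in L^2(Q;\ell^2)$ almost surely. Assume that for every $\varphi\in C^\infty(\T)$ and $t\in[0,T]$, almost surely,
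\begin{equation*}
\dual{z(t)-z_0}{\varphi}=\int_0^t\left(\dual{G_1}{\varphi_x}+\dual{G_0}{\varphi}\right)\ud s+\sum_k\int_0^t\dual{\xi_k}{\varphi}\ud\beta_k.
\end{equation*}
If $\Psi\in C^2(\R)$ has bounded first and second derivatives, then, in the same sense,
\begin{align}\nonumber
\dual{\Psi(z(t))-\Psi(z_0)}{\varphi}={}&\int_0^t\left(\dual{G_1}{(\Psi'(z)\varphi)_x}+\dual{G_0}{\Psi'(z)\varphi}\right)\ud s\\ \label{Ito}
&+\tfrac12\sum_k\int_0^t\dual{\xi_k^2}{\Psi''(z)\varphi}\ud s+\sum_k\int_0^t\dual{\xi_k}{\Psi'(z)\varphi}\ud\beta_k.
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:Ito}]
The process $z_n\eqdef J_nz$ is a modification of a finite-dimensional It\^o process. The usual It\^o formula gives \eqref{Ito} with $z,z_0,G_1,G_0,\xi_k$ replaced by their images under $J_n$. Almost surely,
\begin{equation*}
(z_n,J_nG_1,J_nG_0,(J_n\xi_k)_k)\to(z,G_1,G_0,(\xi_k)_k)\quad\text{in }L^2(0,T;H^1)\times L^2(Q)\times L^1(Q)\times L^2(Q;\ell^2).
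\end{equation*}
Moreover, $\Psi'(z_n)$ and $\Psi''(z_n)$ are uniformly bounded, and converge in measure on $Q$ to $\Psi'(z)$ and $\Psi''(z)$. In particular $(\Psi'(z_n)\varphi)_x\to(\Psi'(z)\varphi)_x$ in $L^2(Q)$. So all the time integrals converge, and the difference of the stochastic integrals has a quadratic variation which tends to $0$. The left-hand side converges because $z(t),z_0\in L^2(\T)$ and $\Psi$ is Lipschitz continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
By \eqref{coeff}, both $\uG$ and $\uG^{-1}$ have bounded first and second derivatives. Below, $c,\gamma,f$ and their derivatives are evaluated at $u$.

Assume \eqref{weaklim}. We apply Proposition~\ref{prop:Ito} with $z=u$, $\Psi=\uG$ and
\begin{equation*}
G_1=-\tfrac{c^2}{\gamma}u_x,\qquad G_0=-c\left(\tfrac c\gamma\right)'u_x^2+\tfrac f\gamma-\tfrac{\gamma'q}{2\gamma^3},\qquad\xi_k=\tfrac{\sigma_k}\gamma.
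\end{equation*}
Since $\Psi'(z)=\gamma/c$, the noise coefficients of $\uG(u)$ are $\sigma_k/c$, and its drift is
\begin{equation*}
\dual{A(u)}{\tfrac\varphi c}+\dual{-\tfrac{\gamma'q}{2c\gamma^2}+\tfrac q{2\gamma^2}\left(\tfrac\gamma c\right)'}{\varphi}=\dual{A(u)}{\tfrac\varphi c}-\dual{\tfrac{c'q}{2\gamma c^2}}{\varphi}.
\end{equation*}
By \eqref{Aprop}, this equals $\dual{\CC(u)_{xx}+F(u)}{\varphi}$. Thus $R[u]=0$.

Conversely, assume $R[u]=0$. We take $z=\uG(u)$, $\Psi=\uG^{-1}$, $G_1=-cu_x$, $G_0=F(u)$ and $\xi_k=\sigma_k/c$. Now $\Psi'(z)=c/\gamma$ and $\Psi''(z)=(c/\gamma)(c/\gamma)'$. The noise coefficients of $u$ are $\sigma_k/\gamma$, and by \eqref{Aprop} its drift is
\begin{equation*}
\dual{A(u)}{\tfrac\varphi\gamma}+\dual{-\tfrac{c'q}{2c\gamma^2}+\tfrac q{2c\gamma}\left(\tfrac c\gamma\right)'}{\varphi}=\dual{A(u)}{\tfrac\varphi\gamma}-\dual{\tfrac{\gamma'q}{2\gamma^3}}{\varphi}.
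\end{equation*}
This is \eqref{weaklim}.
\end{proof}

\end{document}
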